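# The empirical likelihood ratio for α-stable linear processes: the limit for 0 < α < 2 and a necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frequency domain empirical likelihood gives confidence regions for spectral parameters without a model for the data. We determine its limit distribution for linear processes whose innovations are in the domain of normal attraction of an α-stable law, for every α in (0,2). The limit differs from the one stated by Akashi, Liu and Taniguchi for symmetric stable innovations with α in [1,2): it contains an additional random factor between 1 and 2. An explicit deterministic condition is sufficient for the convergence, and it is also necessary when the tails are balanced. We cover long memory over the whole range in which the process exists, and we construct an asymptotically exact confidence region that requires no knowledge of α.

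**Keywords:** confidence region; empirical likelihood ratio; heavy tail; long memory; random quadratic form; self-normalized periodogram.

## 1. Introduction

Empirical likelihood, due to Owen [14], provides likelihood ratio tests without a parametric family of distributions. Monti [11] carried the method over to time series through the Whittle likelihood. Nordman and Lahiri [12] treated long memory, and Ogata and Taniguchi [13] treated vector processes. These papers require finite variance.

A standard model for data with infinite variance is the linear process
$$X_t=\sum_{j=0}^\infty\psi_jZ_{t-j},\tag{1.1}$$
with i.i.d. innovations of tail index $\alpha<2$. Davis and Resnick [4] found the limit of its sample autocorrelations. Integrated periodograms were studied by Klüppelberg and Mikosch [6] and by Can, Mikosch and Samorodnitsky [2]. Whittle estimators were studied by Mikosch et al. [10] and by Kokoszka and Taqqu [8].

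Akashi, Liu and Taniguchi [1] joined these two lines of work. Let $\tilde g$ be the normalized power transfer function of (1.1) and $f(\omega;\theta)$ a score function. The parameter of interest $\theta_0\in\mathbb R^q$ solves
$$\int_{-\pi}^{\pi}\frac{\partial f(\omega;\theta)^{-1}}{\partial\theta}\Big|_{\theta=\theta_0}\tilde g(\omega)\,d\omega=0.\tag{1.2}$$
Autocorrelations and prediction coefficients are examples. With the self-normalized periodogram $\tilde I_{n,X}$ and $\lambda_k=2\pi k/n$, put $m_k=\partial_\theta f(\lambda_k;\theta)^{-1}\tilde I_{n,X}(\lambda_k)$ and
$$R(\theta)=\max\Big\{\prod_{k=1}^n nw_k:\ \sum_k w_km_k=0,\ \sum_k w_k=1,\ w_k\ge0\Big\},$$
where $R=0$ if no weights are feasible. We study
$$L_n=-\frac{2x_n^2}{n}\log R(\theta_0),\qquad x_n=\Big(\frac n{\log n}\Big)^{1/\alpha}.$$

Theorem 3.1 of [1] states that $L_n$ converges in law to a quadratic form $V'W^{-1}V$. It assumes symmetric stable innovations, $1\le\alpha<2$, and $\sum j|\psi_j|^\delta<\infty$ for some $\delta<1$. We know of no later extension or correction. We improve it in four respects.

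1. The limit is in fact $\frac{2}{2-Q}V'W^{-1}V$, where $Q\in(0,1)$ is random with mean $1-\alpha/2$. The confidence region of [1] therefore undercovers asymptotically.
2. The result holds for all $0<\alpha<2$, for non-stable and skewed innovations, and under long memory.
3. We give a necessary and sufficient condition for tightness of $L_n$ and, for balanced tails, for convergence to this limit. When $\alpha\le1$, the criterion applies to every coefficient sequence for which (1.1) converges.
4. For balanced tails, we calibrate an asymptotically equivalent statistic without estimating $\alpha$ or $\tilde g$.

The factor $Q$ reflects a phenomenon found by Freedman and Lane [5] and studied further by Knight [7]: under infinite variance, the empirical distribution of the Fourier coefficients stays random in the limit. Our main tool is a tail bound for quadratic forms of the type of Rosiński and Woyczyński [17], in which the logarithmic loss depends on the matrix only through its rank. We treat scalar processes only.

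Section 2 gives the setting and Section 3 the main results. Section 4 extends the range of long memory. Section 5 gives examples showing that the conditions are sharp. All proofs are in Section 6.

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_r$ for the $\ell^r$ (quasi-)norm, $[n]=\{1,\dots,n\}$, and $\Rightarrow$ for convergence in law. The letters $C,c$ denote positive constants independent of $n$. For a $2\pi$-periodic function $w$,
$$\langle w\rangle_n=\frac1n\sum_{k=1}^nw(\lambda_k),\qquad \|w\|_{r,n}=\langle|w|^r\rangle_n^{1/r},$$
$$\hat w(r)=\frac1{2\pi}\int_{-\pi}^{\pi}w(\omega)e^{ir\omega}d\omega,\qquad \hat w_n(r)=\langle we^{ir\cdot}\rangle_n .$$

## 2. Fundamental setting

**Assumption 2.1.** The $Z_t$ are i.i.d., $0<\alpha<2$, and as $x\to\infty$,
$$x^\alpha P(Z_1>x)\to c_+,\qquad x^\alpha P(Z_1<-x)\to c_-,\qquad 0<c_++c_-<\infty.$$
If $\alpha=1$, then $Z_1$ is symmetric. If $\alpha>1$, then $EZ_1=0$.

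We call the tails *balanced* if $c_+=c_-$. By the three-series theorem, (1.1) converges a.s. if and only if $\psi\in\ell^\alpha$. Since $R$ is scale invariant, we normalize $c_++c_-=1$ and $\sum\psi_j^2=1$. Put $\psi_j=0$ for $j<0$, and
$$\psi(\omega)=\sum_j\psi_je^{ij\omega},\quad \tilde g=|\psi(\cdot)|^2,\quad F_X(\omega)=\sum_{t=1}^nX_te^{it\omega},\quad \tilde I_{n,X}=\frac{|F_X|^2}{\sum_{t=1}^nX_t^2}.$$

The score enters only through the even, $2\pi$-periodic function $b_\theta=\partial_\theta f(\cdot\,;\theta)^{-1}$. Write $b=b_{\theta_0}$ and
$$a_r=\widehat{b\tilde g}(r),\qquad W=\frac1{\pi}\int_{-\pi}^{\pi}bb'\tilde g^2\,d\omega .$$
Equation (1.2) says that $a_0=0$, and then $W=4\sum_{r\ge1}a_ra_r'$. Throughout, $W$ is assumed nonsingular. Let
$$p=\min\Big(\alpha,\frac{2\alpha}{\alpha+1}\Big).$$

**Assumption 2.2.**

(i) $\psi\in\ell^p$.

(ii) If $\alpha\le1$, then $b$ is continuous and $\hat b\in\ell^\alpha$. If $\alpha>1$, then $b$ is the sum of a function of bounded variation and a continuous function with absolutely summable Fourier coefficients.

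For $\alpha\le1$, part (i) says only that the process exists. For $\alpha>1$, the exponent $p$ cannot be increased (Example 5.3).

We use two published limit theorems. First, let $\Gamma_1<\Gamma_2<\cdots$ be the arrival times of a unit Poisson process, and put
$$S_0=\sum_j\Gamma_j^{-2/\alpha},\qquad Q=S_0^{-2}\sum_j\Gamma_j^{-4/\alpha}.$$
By LePage, Woodroofe and Zinn [9],
$$(G_2,G_4):=\Big(n^{-2/\alpha}\sum_{t=1}^nZ_t^2,\ n^{-4/\alpha}\sum_{t=1}^nZ_t^4\Big)\Rightarrow(S_0,S_0^2Q).\tag{2.1}$$
The variable $Q$ is the sum of squares of a Poisson–Dirichlet$(\alpha/2,0)$ sequence, so $EQ=1-\alpha/2$; see [15].

Second, let $y_n=(n\log n)^{1/\alpha}$. By Theorem 3.3 of Davis and Resnick [4], for fixed $M$,
$$y_n^{-1}\Big(\sum_{t=1}^{n-r}Z_tZ_{t+r}\Big)_{r\le M}\Rightarrow(S_r)_{r\le M}.\tag{2.2}$$
Here $S_1,S_2,\dots$ are i.i.d. strictly $\alpha$-stable, and they are symmetric if the tails are balanced. The centering constants in [4] vanish for $\alpha=1$ and converge by Karamata's theorem otherwise, so we absorb them in the limit.

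We take $(S_r)_{r\ge1}$ independent of $(S_0,Q)$ and define
$$U=2\sum_{r\ge1}a_rS_r,\qquad V=U/S_0 .$$
The series converges if and only if $a\in\ell^\alpha$, which Assumption 2.2 implies (Lemma 6.4). These $V$ and $W$ are those of [1].

## 3. Main results

For $s\le n$, let
$$v_s(\omega)=\sum_{t=1}^n\psi_{t-s}e^{it\omega},\qquad D_n=\sum_{s\le n}\big|\langle b\,|v_s|^2\rangle_n\big|^{\alpha/2}.$$
Thus $\langle b|v_s|^2\rangle_n$ is the bias that a single unit shock at time $s$ leaves in the estimating equation. It comes from the ends of the sample and from the discreteness of the frequencies. For bounded $b$ we have $D_n\le Cn\|\psi\|_\alpha^\alpha<\infty$.

**Theorem 3.1.** *Let Assumptions 2.1 and 2.2 hold.*

*(i) The sequence $L_n$ is bounded in probability if and only if $D_n=O(\sqrt{n\log n})$.*

*(ii) If*
$$D_n=o\big(\sqrt{n\log n}\big),\tag{3.1}$$
*then*
$$L_n\Rightarrow\frac{2}{2-Q}\,V'W^{-1}V.\tag{3.2}$$

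*(iii) If the tails are balanced, then (3.1) is also necessary for (3.2). Moreover, whether or not (3.1) holds, no subsequence of $L_n$ converges in law to $V'W^{-1}V$.*

Condition (3.1) is automatic for coefficients with power decay.

**Theorem 3.2.** *Let Assumptions 2.1 and 2.2 hold, with $\psi_j=O(j^{-\kappa})$ for some $\kappa>1/p$. Suppose that $b$ has bounded variation if $\alpha\ge1$, and that $\hat b(r)=O(|r|^{-1/\alpha})$ if $\alpha<1$. Then $D_n=O(\sqrt n)$, and (3.2) holds.*

**Remark 3.1.** The coefficients allowed in [1] satisfy $\psi_j=O(j^{-1/\delta})$ with $1/\delta>1\ge1/p$, so they fall under Theorem 3.2. Some regularity of $b$ beyond that stated in [1] is indispensable (Example 5.1). It is used implicitly there, when a Riemann sum is replaced by an integral.

**Remark 3.2.** The discrepancy with [1] originates in the proof of its Lemma 6.1. That proof asserts $nE\tilde Z_1^4\to0$, where $\tilde Z_t=Z_t/(\sum_{s=1}^nZ_s^2)^{1/2}$. By (2.1) and bounded convergence,
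$$nE\tilde Z_1^4=E(G_4/G_2^2)\to1-\alpha/2.$$
The effect is visible at finite $n$. For symmetric stable $Z_t$ and odd $n$, averaging over the signs gives exactly
$$E\big[\langle\tilde I_{n,Z}^2\rangle_n\,\big|\,|Z_1|,\dots,|Z_n|\big]=2-\sum_t\tilde Z_t^4 .$$
If $z$ is a quantile of $V'W^{-1}V$, then under (3.2) the region of [1] has limiting coverage $P\{V'W^{-1}V<(1-Q/2)z\}$. This is below the nominal level.

The rate and the limit in (3.2) depend on unknown quantities. We remove them by randomizing the signs of blocks, following the principle of Canay, Romano and Shaikh [3].

Fix $J\ge2$ and take $J$ consecutive blocks of length $l=\lfloor n/J\rfloor$. Let $N_j(\theta)$ be the statistic $\langle b_\theta|F_X|^2\rangle_l$ computed from block $j$ alone. For $\epsilon\in\{\pm1\}^J$ with $\epsilon_1=1$, put
$$\Lambda(\epsilon;\theta)=n\Big(\sum_j\epsilon_jN_j(\theta)\Big)'\big\langle b_\theta b_\theta'|F_X|^4\big\rangle_n^{-1}\Big(\sum_j\epsilon_jN_j(\theta)\Big).$$
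Fix $1\le k<2^{J-1}$ and write $\mathbf 1=(1,\dots,1)$. Let $\mathcal C_n$ be the set of $\theta$ such that $\Lambda(\epsilon;\theta)>\Lambda(\mathbf 1;\theta)$ for at least $k$ vectors $\epsilon$.

**Theorem 3.3.** *Let Assumptions 2.1 and 2.2 and condition (3.1) hold, with balanced tails. Then $\Lambda(\mathbf 1;\theta_0)/\{-2\log R(\theta_0)\}\to1$ in probability, and*
$$P(\theta_0\in\mathcal C_n)\to1-k2^{1-J}.$$
*If $\theta$ does not solve (1.2), $b_\theta$ satisfies Assumption 2.2(ii), and $\int b_\theta b_\theta'\tilde g^2$ is nonsingular, then $P(\theta\in\mathcal C_n)\to0$.*

## 4. Long-memory α-stable processes

Let $\alpha>1$ and $\psi_j\asymp j^{d-1}$ with $d>0$. The process exists exactly when $d<1-1/\alpha$. Theorem 3.2 covers $d<(1-1/\alpha)/2$, which is optimal for general scores. Scores that vanish at the origin allow us to reach the whole range.

**Assumption 4.1.** We have $1<\alpha<2$, $0<d<1-1/\alpha$ and $\gamma>\max(0,\,2d-1+1/\alpha)$. In addition:

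(i) $\psi_j=O(j^{d-1})$ and $\psi_{j+1}-\psi_j=O(j^{d-2})$.

(ii) $b$ is continuous and $|b(\omega)|\le C|\omega|^\gamma$. The function $h=b\tilde g$ is continuously differentiable on $(0,\pi)$, with $|h'(\omega)|\le C\omega^{\gamma-2d-1}$.

**Theorem 4.1.** *Under Assumptions 2.1 and 4.1, both (3.1) and (3.2) hold.*

**Remark 4.1.** The Whittle score of a causal, invertible fractional ARIMA model satisfies (ii) for every $0<\gamma<2d$. Indeed, $|b(\omega)|\le C|\omega|^{2d}(1+|\log|\omega||)$, and $h$ is proportional to $\partial_\theta\log f$. Hence every $0<d<1-1/\alpha$ is covered.

The bound $\gamma>2d-1+1/\alpha$ is the stable counterpart of the condition $2d-\gamma<1/2$ in [12], and it is sharp. Suppose $0<\gamma\le2d-1+1/\alpha$. Take $\tilde g\propto|1-e^{i\omega}|^{-2d}$ and $b=|1-e^{i\omega}|^\gamma-c|1-e^{i\omega}|^{2d}$, with $c$ chosen to satisfy (1.2). Then $a_r\asymp r^{2d-\gamma-1}$, so $a\notin\ell^\alpha$ and $V$ does not exist.

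## 5. Examples

**Example 5.1 (the assumptions of [1] do not give tightness).** Let $1\le\alpha<2$, let $X_t=Z_t$ be symmetric stable, and put
$$b(\omega)=\sum_{k\ge1}k^{-2}\cos(2^k\omega),\qquad f(\omega;\theta)^{-1}=1+\theta b(\omega)+\theta^2,\quad|\theta|\le1.$$
Since $|b|<2$, the function $f$ is positive and continuous, and so has a spectral factorization. The unique solution of (1.2) is $\theta_0=0$, and $a\in\ell^{3/4}$. Thus all assumptions of Theorem 3.1 of [1] hold.

For $n=2^j$ and $s\in[n]$, we have $\langle b|v_s|^2\rangle_n=\sum_{k\ge j}k^{-2}\ge1/j$. Hence $D_n\ge nj^{-\alpha/2}$, and $L_n$ is not bounded in probability by Theorem 3.1(i).

The next two examples concern the lag-one autocorrelation. Here $f^{-1}=|1-\theta e^{i\omega}|^2$, $b=2\theta_0-2\cos\omega$ and $\theta_0=\rho(1)$, where $\rho(r)=\sum_j\psi_j\psi_{j+r}$.

**Example 5.2 (all cases of Theorem 3.1 occur).** Let the tails be balanced and $\eta\in\mathbb R$. Up to normalization, let $\psi_0=\psi_1=1$ and $\psi_{4^k}=(2^{-k}k^\eta)^{1/\alpha}$ for $k\ge1$, with all other coefficients zero.

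Apart from at most three values of $s$, the quantity $|\langle b|v_s|^2\rangle_n|$ equals $2\theta_0\sum\psi_{4^k}^2$. The sum is over $4^k>n-s$ if $s\in[n]$, and over $1-s\le4^k\le n-s$ if $s\le0$. Each $k$ occurs for at most $2\min(4^k,n)$ values of $s$, and the first $k$ with $4^k\ge n$ occurs for all $s\in[n]$. Therefore
$$D_n\asymp\sqrt n\,(\log n)^\eta.$$
So (3.2) holds if $\eta<1/2$. If $\eta=1/2$, then $L_n$ is tight but (3.2) fails. If $\eta>1/2$, tightness fails. Since $\psi$ and $a$ lie in every $\ell^r$, no $\ell^r$ condition can replace (3.1).

**Example 5.3 (the exponent $p$ is optimal).** Let $\psi_j\propto(j+1)^{-\kappa}$. If $\kappa>1/p$, Theorem 3.2 gives (3.2). If $\kappa\le1/\alpha$, the process does not exist. If $1/\alpha<\kappa\le1/p$, then $\rho(r)\sim cr^{1-2\kappa}$ and
$$a_r=2\theta_0\rho(r)-\rho(r-1)-\rho(r+1)\sim2(\theta_0-1)\rho(r).$$
Hence $a\notin\ell^\alpha$ and $V$ does not exist.

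## 6. Proofs

Matrices are indexed by integers $s,u\le n$, and vector-valued entries are treated one coordinate at a time. Put
$$\|B\|_\alpha^\alpha=\sum_{s,u}|B_{su}|^\alpha,\qquad H(B)=\sum_{s\ne u}B_{su}Z_sZ_u.$$
For a sequence $c$, let $T_n(c)$ have entries $c_{s-u}$ on $[n]^2$ and zero elsewhere. Let $A_n$ have entries $A_{su}=\langle b\,v_s\bar v_u\rangle_n$. It is real and symmetric, and has rank at most $n$.

Multiplying all $m_k$ by one positive number does not change $R$. We therefore take $m_k=n^{-2/\alpha}b(\lambda_k)|F_X(\lambda_k)|^2$, and write
$$P_n=\frac1n\sum_km_k,\qquad\Sigma_n=\frac1n\sum_km_km_k'.$$
Since $F_X=\sum_sZ_sv_s$,
$$x_nP_n=U_n+\Delta_n,\qquad U_n=\frac{H(A_n)}{y_n},\qquad\Delta_n=\frac1{y_n}\sum_sA_{ss}Z_s^2.\tag{6.1}$$
The last series converges absolutely a.s. because $D_n<\infty$. Hence $H(A_n)$ is the a.s. limit of its finite sections, and the bounds below for finite sums pass to the limit.

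### 6.1. Proof for Theorem 3.1

We begin with two tail inequalities.

**Lemma 6.1.** *(a) If each $Y_s$ is a function of $(Z_u)_{u<s}$, then*
$$P\Big(\max_k\Big|\sum_{s\le k}Y_sZ_s\Big|>x\Big)\le Cx^{-\alpha}\sum_sE|Y_s|^\alpha.$$
*(b) For non-random functions $w_s$,*
$$P\Big(\Big\|\sum_sZ_sw_s\Big\|_{4,n}>x\Big)\le Cx^{-\alpha}\sum_s\|w_s\|_{4,n}^\alpha.$$

*Proof.* Assumption 2.1 gives, for all $y>0$,
$$P(|Z_1|>y)\le Cy^{-\alpha},\quad|EZ_11_{\{|Z_1|\le y\}}|\le Cy^{1-\alpha},\quad EZ_1^21_{\{|Z_1|\le y\}}\le Cy^{2-\alpha}.\tag{6.2}$$
By scaling, take $x=1$. In (a), replace $Y_sZ_s$ by zero when its modulus exceeds 1. Given the past, the probability of replacement is at most $C|Y_s|^\alpha$. So are the modulus of the mean and the second moment of the truncated term. Apply Markov's inequality to the sum of the absolute conditional means, and Doob's inequality to the remaining martingale.

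For (b), truncate in the same way at $|Z_s|\,\|w_s\|_{4,n}=1$. Replace Doob's inequality by the type 2 inequality of $L^4$,
$$E\Big\|\sum\xi_sw_s\Big\|_{4,n}^2\le C\sum E\xi_s^2\,\|w_s\|_{4,n}^2,\tag{6.3}$$
which holds for independent centered $\xi_s$. ∎

**Lemma 6.2.** *If $B$ is a finite symmetric matrix of rank $N$, then for $x\ge1$,*
$$P\big(|H(B)|>2x\|B\|_\alpha\big)\le Cx^{-\alpha}\log(e+Nx).$$

*Proof.* Assume $\|B\|_\alpha=1$, and delete zero rows and columns. Let $c_u$ be the $\ell^\alpha$ norm of column $u$, so that $\sum c_u^\alpha=1$. As in Auerbach's lemma, choose among the normalized columns a basis $e_1,\dots,e_N$ of the column space with maximal volume. By Cramer's rule,
$$B_{su}=c_u\sum_i\gamma_{ui}e_i(s),\qquad|\gamma_{ui}|\le1.$$

We have $H(B)=2\sum_sY_sZ_s$, where $Y_s=\sum_{u<s}B_{su}Z_u$. By Lemma 6.1(a) and a union bound over $i$, outside an event of probability at most $Cx^{-\alpha}$,
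$$\max_{s,i}\Big|\sum_{u<s}c_u\gamma_{ui}Z_u\Big|\le N^{1/\alpha}x.$$
In that case, for all $s$,
$$|Y_s|^\alpha\le t_s:=N^3x^\alpha\sum_i|e_i(s)|^\alpha,\qquad\text{where }\sum_st_s=N^4x^\alpha.$$

Put $Y_s^*=Y_s1_{\{|Y_s|^\alpha\le t_s\}}$. Lemma 6.1(a) and the symmetry of $B$ give $P(|Y_s|^\alpha>y)\le Cc_s^\alpha/y$. Integrating over $0<y<t_s$ and using Jensen's inequality,
$$\sum_sE|Y_s^*|^\alpha\le C\sum_sc_s^\alpha\log(e+t_s/c_s^\alpha)\le C\log(e+N^4x^\alpha).$$
Now apply Lemma 6.1(a) to $\sum Y_s^*Z_s$. ∎

In particular, suppose that $B_n$ is symmetric with rank at most $2n$, and $\|B_n\|_\alpha^\alpha\le\varepsilon n$ for large $n$. Then for each $\eta>0$,
$$\limsup_nP(|H(B_n)|>\eta y_n)\le C\varepsilon\eta^{-\alpha}.\tag{6.4}$$

The next two lemmas are deterministic. Let $\|w\|_{BV}$ be the supremum of $|w|$ plus the variation of $w$ over a period.

**Lemma 6.3.** *(a) We have $|\hat w(r)|\le C\|w\|_{BV}/(1+|r|)$, and $|\hat w_n(r)-\hat w(r)|\le C\|w\|_{BV}/n$ for $|r|\le n/2$. For $1<p<\infty$, the operator norm of $T_n(\hat w_n)$ on $\ell^p$ is at most $C_p\|w\|_{BV}$.*

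*(b) Let $c^{(n)}$ be $n$-periodic and $c\in\ell^\alpha$, with $\sum_{|r|\le n/2}|c^{(n)}_r-c_r|^\alpha\to0$. Then $\|T_n(c^{(n)})-T_n(c)\|_\alpha^\alpha=o(n)$.*

*Proof.* (a) On $(0,2\pi]$, the function $w$ is an integral of indicators of intervals against a signed measure of total variation at most $C\|w\|_{BV}$. So it suffices to treat the indicator of an interval with endpoints $\omega_1\le\omega_2$. For $0<|r|<n$,
$$\hat w(r)=\frac{e^{ir\omega_2}-e^{ir\omega_1}}{2\pi ir},\qquad\hat w_n(r)=\frac{e^{ir\omega_2^*}-e^{ir\omega_1^*}}{n(e^{2\pi ir/n}-1)},$$
where the $\omega_j^*$ do not depend on $r$ and $|\omega_j^*-\omega_j|\le2\pi/n$. Uniformly in this range,
$$\frac1{n(e^{2\pi ir/n}-1)}=\frac1{2\pi i}\Big(\frac1r+\frac1{r-n}+\frac1{r+n}\Big)+O(1/n).$$
The first two claims follow, the case $r=0$ being immediate. The third follows because the matrix $(1/(t-u))_{t\ne u}$ is bounded on $\ell^p(\mathbb Z)$ (Riesz [16]).

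(b) The diagonals with $|r|\le n/2$ contribute $o(n)$. By periodicity, the others contribute at most
$$Cn\sum_{|r|>n/2}|c_r|^\alpha+C\sum_{|r|\le n/2}|r|\,|c_r^{(n)}|^\alpha=o(n).\qquad∎$$

A superscript $>M$ or $\le M$ means that only the corresponding coefficients $\psi_j$ are retained.

**Lemma 6.4.** *Assumption 2.2 implies the following two properties.*

*(C1) $a\in\ell^\alpha$ and $\|A_n-T_n(a)\|_\alpha^\alpha=o(n)$.*

*(C2) The function $b$ is bounded and Riemann integrable, $|b|^{1/2}\psi^{>M}(\cdot)\to0$ in $L^4(-\pi,\pi)$ as $M\to\infty$, and*
$$\lim_{M\to\infty}\limsup_n\frac1n\sum_s\big\||b|^{1/2}v_s^{>M}\big\|_{4,n}^\alpha=0.$$

*Proof.* For $\chi\in\ell^p$ supported on $j\ge0$, let $\chi^{(s)}=(\chi_{t-s})_{t\in[n]}$. Since $p\le\alpha$,
$$\sum_s\|\chi^{(s)}\|_p^\alpha\le\|\chi\|_p^{\alpha-p}\sum_s\|\chi^{(s)}\|_p^p=n\|\chi\|_p^\alpha.\tag{6.5}$$
Since $p<4/3$, (C2) follows from the Hausdorff–Young inequality and (6.5) with $\chi=\psi^{>M}$.

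Let $K_n=T_n(\hat b_n)$. For an absolutely convergent Fourier series $w$, we have $\hat w_n(r)=\sum_j\hat w(r+jn)$. Together with Lemma 6.3, this shows that $\hat b\in\ell^\alpha$, that the $K_n$ are uniformly bounded on $\ell^p$, and that
$$\|K_n-T_n(\hat b)\|_\alpha^\alpha=o(n).\tag{6.6}$$

Define the bilinear maps
$$A_n(\phi,\chi)_{su}=\sum_{j,k}\phi_j\chi_k(K_n)_{s+j,u+k},\qquad a(\phi,\chi)_r=\widehat{b\phi\bar\chi}(r),$$
with $K_n$ extended by zero. Then $A_n=A_n(\psi,\psi)$ and $a=a(\psi,\psi)$.

Column $u$ of $A_n(\phi,\chi)$ is the convolution of the reversed sequence $\phi$ with $K_n\chi^{(u)}$. Convolution maps $\ell^p\times\ell^p$ boundedly into $\ell^\alpha$. This follows from subadditivity if $\alpha\le1$, and from Young's inequality with $2/p=1+1/\alpha$ if $\alpha>1$. So (6.5) gives
$$\|A_n(\phi,\chi)\|_\alpha^\alpha\le Cn\|\phi\|_p^\alpha\|\chi\|_p^\alpha.\tag{6.7}$$

Suppose that $\phi$ and $\chi$ are finitely supported. For fixed $j,k$, the arrays $T_n(\hat b)_{s+j,u+k}$ and $\hat b(s+j-u-k)1_{\{s,u\in[n]\}}$ differ only in a bounded number of rows and columns, each of bounded $\ell^\alpha$ norm. Hence (6.6) yields
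$$\|A_n(\phi,\chi)-T_n(a(\phi,\chi))\|_\alpha^\alpha=o(n).$$
Since $n^{-1}\|T_n(c)\|_\alpha^\alpha\uparrow\|c\|_\alpha^\alpha$, (6.7) then gives $\|a(\phi,\chi)\|_\alpha\le C\|\phi\|_p\|\chi\|_p$. Each $a(\phi,\chi)_r$ is continuous on $\ell^2\times\ell^2$, so Fatou's lemma extends this bound to all of $\ell^p$. Approximating $\psi$ by $\psi^{\le M}$ now proves (C1). ∎

The rest of this subsection uses only Assumption 2.1, $\psi\in\ell^\alpha$, (C1) and (C2).

**Lemma 6.5.** *Whether or not $a_0=0$,*
$$\Sigma_n=(G_2^2-G_4/2)W+o_p(1),\qquad P_n=a_0G_2+o_p(1).$$

*Proof.* Let $F_Z(\omega)=\sum_{t=1}^nZ_te^{it\omega}$. We first show that for bounded Riemann integrable $w$,
$$n^{-4/\alpha}\langle w|F_Z|^4\rangle_n=(2G_2^2-G_4)\,\hat w(0)+o_p(1).\tag{6.8}$$
A real $w$ lies between two trigonometric polynomials with arbitrarily close integrals. Since $|F_Z|^4\ge0$, it suffices to take $w=e^{ir\cdot}$. Then $\langle w|F_Z|^4\rangle_n$ is the sum of $Z_sZ_tZ_uZ_v$ over the solutions in $[n]^4$ of
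$$s-t+u-v+r\equiv0\pmod n.$$

Call $t$ large if $|Z_t|>\varepsilon n^{1/\alpha}$. By (6.2) and (6.3), the centered contribution of the other indices to $n^{-1/\alpha}F_Z$ has mean squared $\|\cdot\|_{4,n}$ norm at most $C\varepsilon^{2-\alpha}$. The mean of that contribution vanishes at every $\lambda_k$ except $\lambda_n$, and has norm at most $C\varepsilon^{1-\alpha}n^{-1/4}$. The same indices contribute at most $C\varepsilon^{2-\alpha}$ in mean to $G_2$, and also to $G_4$ if $\varepsilon\le1$. So it suffices to prove (6.8) with only the large indices kept on both sides.

Fix a pattern of coincidences among $(s,t,u,v)$, with $k$ distinct values. Such a quadruple consists of large indices with probability $O(n^{-k})$. Unless $\{s,u\}=\{t,v\}$, the form $s-t+u-v$ has a coefficient $\pm1$ or $\pm2$ in one of the $k$ values. The congruence then has $O(n^{k-1})$ solutions with this pattern.

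Hence, with probability $1-O(1/n)$, only quadruples with $\{s,u\}=\{t,v\}$ contribute. For large $n$ they solve the congruence exactly when $r=0$, and their sum is $2(\sum Z_t^2)^2-\sum Z_t^4$. This proves (6.8).

For fixed $M$, we have $\sup_\omega|F_X^{\le M}(\omega)-\psi^{\le M}(\omega)F_Z(\omega)|=O_p(1)$, because the difference involves at most $2M$ innovations. By Lemma 6.1(b) and (C2), for each $\eta>0$,
$$\lim_M\limsup_nP\big(\||b|^{1/2}(F_X-\psi^{\le M}F_Z)\|_{4,n}>\eta n^{1/\alpha}\big)=0.$$
Apply (6.8) to the entries of $bb'|\psi^{\le M}(\cdot)|^4$, whose mean value tends to $W/2$ by (C2). Hölder's inequality then gives the claim for $\Sigma_n$.

For $P_n$, use the same approximations, the bound $\|\cdot\|_{2,n}\le\|\cdot\|_{4,n}$, and the congruence $s-t+r\equiv0$. Only $s=t$, $r=0$ contributes. ∎

**Lemma 6.6.** *We have $U_n=H(T_n(a))/y_n+o_p(1)\Rightarrow U$. Moreover, the variables $U_{n,M}=2y_n^{-1}\sum_{r=1}^Ma_r\sum_{t=1}^{n-r}Z_tZ_{t+r}$ satisfy*
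$$\lim_M\limsup_nP(|U_n-U_{n,M}|>\eta)=0\quad\text{for all }\eta>0.$$

*Proof.* Apply (6.4) to $A_n-T_n(a)$, using (C1). Then apply it to $T_n(a1_{\{|r|>M\}})$, for which we may take $\varepsilon=\sum_{|r|>M}|a_r|^\alpha$. Conclude by (2.2). ∎

This argument also shows that the condition $a\in\ell^\alpha\log\ell$, used for Toeplitz forms in Theorem 3.2 of [2], can be weakened to $a\in\ell^\alpha$.

**Lemma 6.7.** *Put $\delta_n=D_n/\sqrt{n\log n}$. The following hold along any subsequence.*

*(a) $\Delta_n=O_p(1)$ if and only if $\delta_n=O(1)$. Also $\Delta_n=o_p(1)$ if and only if $\delta_n\to0$.*

*(b) If $\delta_n=O(1)$, then in every limit in law of $(U_n,G_2,G_4,\Delta_n)$ the first component is independent of the other three.*

*Proof.* Put $c_s=A_{ss}/y_n$, so that $\delta_n=\sum|c_s|^{\alpha/2}$. Since $a_0=0$, (C1) gives $\max_s|c_s|\to0$.

(a) By (6.2),
$$E\min(1,|\Delta_n|/x)\le\sum_sE\min(1,|c_s|Z_s^2/x)\le Cx^{-\alpha/2}\delta_n.$$
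This proves both sufficiency claims.

For the converse, note that $P(|Z_1^2-Z_2^2|>x)\sim2x^{-\alpha/2}$. So for small $\xi$,
$$1-|Ee^{i\xi Z_1^2}|^2\ge cP\big(1<|\xi|\,|Z_1^2-Z_2^2|\le3\big)\ge c|\xi|^{\alpha/2}.$$
Hence, for each coordinate $j$, for $|\xi|\le1$ and large $n$,
$$|Ee^{i\xi\Delta_{n,j}}|\le\exp\Big(-c|\xi|^{\alpha/2}\sum_s|c_{s,j}|^{\alpha/2}\Big).$$
This proves both necessity claims.

(b) Put $\pi_s=n^{-1}1_{\{s\in[n]\}}+|c_s|^{\alpha/2}$. Then $\sum\pi_s\le C$ and $\max\pi_s\to0$. Now call $s$ large if $\pi_s|Z_s|^\alpha>\varepsilon$. By (6.2), the expected number of large indices is at most $C/\varepsilon$, and
$$E\sum_{s\text{ not large}}\pi_s^{2/\alpha}Z_s^2\le C\varepsilon^{2/\alpha-1}.$$
Thus $(G_2,G_4,\Delta_n)$ is a function of $\zeta=(Z_s1_{\{s\text{ large}\}})_s$, up to an error that tends to zero in probability as $\varepsilon\to0$, uniformly in $n$.

Let $Z_s^*=Z_s$ if $s$ is not large. Otherwise let $Z_s^*$ be an independent draw from the law of $Z_s$ conditioned on $s$ not being large. Then $(Z_s^*)$ is independent of $\zeta$, and $|Z_s^*|\le|Z_s|$. For fixed $r\ge1$,
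$$\Big|\sum_{t=1}^{n-r}(Z_tZ_{t+r}-Z_t^*Z_{t+r}^*)\Big|\le2\max_{t\in[n]}|Z_t|\sum_{t\in[n]\text{ large}}(|Z_{t-r}|+|Z_{t+r}|).$$
The last sum is $O_p(1)$. Indeed, it has $O_p(1)$ terms, and the probability that $|Z_{t\pm r}|>x$ for some large $t$ is at most $C\varepsilon^{-1}x^{-\alpha}$.

The right side is therefore $O_p(n^{1/\alpha})=o_p(y_n)$. So $U_{n,M}$ is, up to $o_p(1)$, independent of $\zeta$. Let $n\to\infty$ in the joint characteristic function, then $\varepsilon\to0$, and then $M\to\infty$ using Lemma 6.6. ∎

**Proof of Theorem 3.1.** By Lemma 6.5 and (2.1), both $\Sigma_n$ and $\Sigma_n^{-1}$ are $O_p(1)$. Since $\alpha<2$,
$$\max_k|m_k|\le(n\operatorname{tr}\Sigma_n)^{1/2}=O_p(\sqrt n)=o_p(x_n).\tag{6.9}$$
Suppose that $1+\phi'm_k>0$ for all $k$. For feasible weights, the arithmetic–geometric mean inequality gives $\prod_knw_k(1+\phi'm_k)\le1$. Hence
$$-\log R(\theta_0)\ge\sum_k\log(1+\phi'm_k).\tag{6.10}$$
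Take $\phi=P_n/(x_n|P_n|)$, or $\phi=0$ if $P_n=0$, and use $\log(1+y)\ge y-y^2$ for $|y|\le1/2$. With probability tending to one,
$$L_n\ge2x_n|P_n|-2\operatorname{tr}\Sigma_n.$$
So $L_n=O_p(1)$ implies $x_nP_n=O_p(1)$.

Conversely, let $x_nP_n=O_p(1)$. Put
$$\phi=\Sigma_n^{-1}P_n,\qquad Y_k=\phi'm_k,\qquad\varrho=P_n'\Sigma_n^{-1}P_n.$$
Then $\sum Y_k=\sum Y_k^2=n\varrho$. Also $\varrho=o_p(1)$, and $\max|Y_k|=o_p(1)$ by (6.9). The weights $w_k=(1-Y_k)/\{n(1-\varrho)\}$ are therefore feasible with probability tending to one. Together with (6.10), this gives
$$\sum_k\log(1+Y_k)\le-\log R(\theta_0)\le-\sum_k\log(1-Y_k)+n\log(1-\varrho).$$
Both bounds equal $\frac12n\varrho\,(1+o_p(1))$. By (6.1) and Lemma 6.5,
$$L_n=\frac{(U_n+\Delta_n)'W^{-1}(U_n+\Delta_n)}{G_2^2-G_4/2}+o_p(1).\tag{6.11}$$
Since $U_n=O_p(1)$, parts (i) and (ii) follow from (2.1) and Lemmas 6.6 and 6.7.

For (iii), suppose that $L_n\Rightarrow L^*$ along a subsequence. The argument above shows that $\delta_n$ is bounded along it. Pass to a further subsequence on which $(U_n,G_2,G_4,\Delta_n)$ converges in law. By (6.11) and Lemma 6.7(b), $L^*$ has the law of
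$$(U+\Delta)'W^{-1}(U+\Delta)/\sigma^2,\qquad\sigma^2=S_0^2(1-Q/2),$$
where $U$ is independent of $(\Delta,\sigma)$.

For balanced tails, $U$ has the positive characteristic function $\varphi(\xi)=\exp(-c\sum_{r\ge1}|\xi'a_r|^\alpha)$. Let $\xi\sim N(0,W^{-1})$ be independent of everything else, and let $L$ be the limit in (3.2). Then
$$Ee^{-L^*/2}=E\big[\varphi(\xi/\sigma)\cos(\xi'\Delta/\sigma)\big]\le E\varphi(\xi/\sigma)=Ee^{-L/2}<Ee^{-V'W^{-1}V/2}.$$
So $L^*$ never has the law of $V'W^{-1}V$.

Equality in the first inequality forces $\cos(\xi'\Delta/\sigma)=1$ a.s., and hence $\Delta=0$ a.s. Thus (3.2) implies $\Delta_n=o_p(1)$, and (3.1) follows from Lemma 6.7(a). ∎

### 6.2. Proof for Theorem 3.2

Put $\nu=\max(1,1/\alpha)$. We have
$$|\hat b(r)|\le C(1+|r|)^{-\nu},\qquad|\hat b_n(r)-\hat b(r)|\le C(n-|r|)^{-\nu}\quad(|r|<n).$$
For $\alpha\ge1$ this follows from Lemma 6.3(a) and periodicity. For $\alpha<1$ it follows from $\hat b_n(r)=\sum_j\hat b(r+jn)$. Note also that $2\kappa-1>1/\alpha$ and $\kappa\alpha>1$.

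Let $s=n+1-m\in[n]$. Then $A_{ss}=\sum_{j,k<m}\psi_j\psi_k\hat b_n(j-k)$. Subtracting $0=a_0=\sum_{j,k}\psi_j\psi_k\hat b(j-k)$ gives
$$|A_{ss}|\le C\sum_{r=0}^{n-1}(n-r)^{-\nu}\sum_j|\psi_j\psi_{j+r}|+C\sum_{j\ge m}|\psi_j|\sum_{k\le j}\frac{|\psi_k|}{(1+j-k)^{\nu}}.$$

If $\alpha\le1$, then $\kappa>\nu\ge1$. The inner sums are $O((1+r)^{-\kappa})$ and $O(j^{-\nu})$, so $|A_{ss}|\le C(n^{-\nu}+m^{1-\kappa-\nu})$.

If $\alpha>1$, we may assume $\kappa<1$. The inner sums are $O((1+r)^{1-2\kappa})$ and $O(j^{-\kappa}\log2j)$, so $|A_{ss}|\le C(n^{1-2\kappa}\log n+m^{1-2\kappa}\log2m)$.

In both cases $|A_{ss}|\le Cm^{-1/\alpha}$. For $s=1-m\le0$, Parseval's identity gives $|A_{ss}|\le C\min(m,n)m^{-2\kappa}$. Therefore
$$D_n\le C\sum_{m\le n}m^{-1/2}+Cn^{\alpha/2}\sum_{m>n}m^{-\kappa\alpha}=O(\sqrt n).\qquad∎$$

### 6.3. Proof for Theorem 3.3

Let $H_j$ be the sum of $a_{s-u}Z_sZ_u$ over $s\ne u$ in block $j$. By stationarity and Lemmas 6.6 and 6.7(a), $N_j(\theta_0)=H_j+o_p(y_n)$.

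The matrix of the form $H(T_n(a))-\sum_jH_j$ has at most $\min(n,J(|r|+1))$ nonzero entries on its $r$th diagonal. Its $\|\cdot\|_\alpha^\alpha$ is therefore $o(n)$, and (6.4) gives $\sum_jN_j(\theta_0)/y_n=x_nP_n+o_p(1)$. Since $W$ is nonsingular, the $a_r$ span $\mathbb R^q$. So $\varphi$ is integrable and $U$ has a density. The first claim now follows from (6.11).

The $H_j$ are independent, so $(N_j(\theta_0)/y_l)_j$ converges in law to a vector of independent copies $U^{(j)}$ of $U$. By Lemma 6.5, after multiplication by a common positive factor, the $\Lambda(\epsilon;\theta_0)$ converge jointly to
$$\Big|W^{-1/2}\sum_j\epsilon_jU^{(j)}\Big|^2.$$
These $2^{J-1}$ limits are a.s. distinct, because their differences are nonzero polynomials in the $U^{(j)}$. Changing the signs of the $U^{(j)}$ preserves their joint law and permutes the limits transitively. Hence the rank of the limit indexed by $\mathbf 1$ is uniformly distributed, which gives the coverage.

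If $\theta$ does not solve (1.2), put $\mu=\widehat{b_\theta\tilde g}(0)\ne0$. By Lemma 6.5 and (2.1),
$$\big(l^{-2/\alpha}N_j(\theta)\big)_j\Rightarrow\big(\mu S_0^{(j)}\big)_j,\qquad S_0^{(j)}>0.$$
Up to a common factor, the $\Lambda(\epsilon;\theta)$ converge jointly to $(\sum_j\epsilon_jS_0^{(j)})^2$. This is strictly largest at $\epsilon=\mathbf 1$. ∎

### 6.4. Proof for Theorem 4.1

We have $\psi\in\ell^\alpha$, so it suffices to verify (C1), (C2) and (3.1). Choose $\tau$ with
$$\max(d,\,2d-\gamma)<\tau<1-1/\alpha.$$
Then $\tau<1/2$ and $(1-\tau)\alpha>1$. Take the frequencies in $(-\pi,\pi]$. Since $b(0)=0$, frequency zero drops out of all averages, and we set $h(0)=0$.

*Partial sums.* Bound the terms with $j\le1/|\omega|$ absolutely, and treat the others by Abel summation. For $0\le m\le m'\le\infty$ this gives
$$\Big|\sum_{j=m}^{m'}\psi_je^{ij\omega}\Big|\le C|\omega|^{-d}(1+m|\omega|)^{d-1}.\tag{6.12}$$
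For $m\ge1$ and $0\le x<1<x+y(1-d)$,
$$J_m(x,y):=\frac1n\sum_{\lambda_k\ne0}\frac{|\lambda_k|^{-x}}{(1+m|\lambda_k|)^{y(1-d)}}\le C\min\big\{m^{x-1},\ n^{x-1}(n/m)^{y(1-d)}\big\}.$$
The first bound compares the sum with an integral, and the second drops the 1 in the denominator. The pairs $(\tau,1)$, $(\tau,2)$, $(2\tau,2)$ and $(2\tau,4)$ are all admissible. Since $(1-d)\alpha>1$, for $y\in\{2,4\}$ we obtain
$$\sum_{m\ge1}J_m(x,y)^{\alpha/y}\le Cn^{1-(1-x)\alpha/y}.\tag{6.13}$$

*Verification of (C2).* By (6.12), $\||b|^{1/2}v_s^{>M}\|_{4,n}^4$ is at most $CJ_M(2\tau,4)$ for $s\in[n]$, and at most $CJ_{1-s}(2\tau,4)$ for $s\le0$. The normalized sum in (C2) is thus at most
$$C\big(M^{-(1-2\tau)\alpha/4}+n^{-(1-2\tau)\alpha/4}\big).$$
The convergence in $L^4$ follows from (6.12) by dominated convergence.

*Verification of (C1).* The function $h1_{\{|\omega|>\eta\}}$ has $BV$ norm $O(\eta^{-\tau})$, and $\int_{|\omega|\le\eta}|h|=O(\eta^{1-\tau})$. Apply Lemma 6.3(a) with $\eta=1/(1+|r|)$ and with $\eta=1/n$. This gives
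$$|a_r|\le C(1+|r|)^{\tau-1},\qquad|\hat h_n(r)-a_r|\le Cn^{\tau-1}\quad(|r|\le n/2).\tag{6.14}$$
So $a\in\ell^\alpha$, and $\|T_n(\hat h_n)-T_n(a)\|_\alpha^\alpha=o(n)$ by Lemma 6.3(b).

Write $v_s=1_{\{s\in[n]\}}e^{is\cdot}\psi(\cdot)+e_s$. Then $|e_s|$ obeys the bound (6.12), with $m=n+1-s$ for $s\in[n]$ and $m=1-s$ for $s\le0$. By (6.13),
$$E_1:=\sum_s\||b|^{1/2}e_s\|_{2,n}^\alpha\le Cn^{1-(1-\tau)\alpha/2}=o(n^{1/2}),$$
$$E_2:=\sum_s\|b\,\psi(\cdot)e_s\|_{2,n}^\alpha\le Cn^{1-(1-2\tau)\alpha/2}=o(n^{\alpha/2}).$$

The matrix $A_n-T_n(\hat h_n)$ is the sum of two cross terms and the matrix $(\langle be_s\bar e_u\rangle_n)_{s,u}$. By Hölder's inequality and Parseval's identity, each cross term has $\|\cdot\|_\alpha^\alpha\le Cn^{1-\alpha/2}E_2=o(n)$. By the Cauchy–Schwarz inequality, the last matrix has $\|\cdot\|_\alpha^\alpha\le E_1^2=o(n)$. This proves (C1).

*Verification of (3.1).* Use the same decomposition on the diagonal, together with $a_0=0$ and (6.14):
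$$D_n\le n|\hat h_n(0)|^{\alpha/2}+C\sum_{m\le n}J_m(\tau,1)^{\alpha/2}+E_1\le Cn^{1-(1-\tau)\alpha/2}=o(\sqrt n).\qquad∎$$

## References

[1] Akashi, F., Liu, Y. and Taniguchi, M. (2015). An empirical likelihood approach for symmetric α-stable processes. *Bernoulli* **21** 2093–2119.

[2] Can, S.U., Mikosch, T. and Samorodnitsky, G. (2010). Weak convergence of the function-indexed integrated periodogram for infinite variance processes. *Bernoulli* **16** 995–1015.

[3] Canay, I.A., Romano, J.P. and Shaikh, A.M. (2017). Randomization tests under an approximate symmetry assumption. *Econometrica* **85** 1013–1030.

[4] Davis, R. and Resnick, S. (1986). Limit theory for the sample covariance and correlation functions of moving averages. *Ann. Statist.* **14** 533–558.

[5] Freedman, D. and Lane, D. (1981). The empirical distribution of the Fourier coefficients of a sequence of independent, identically distributed long-tailed random variables. *Z. Wahrsch. Verw. Gebiete* **58** 21–39.

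[6] Klüppelberg, C. and Mikosch, T. (1996). The integrated periodogram for stable processes. *Ann. Statist.* **24** 1855–1879.

[7] Knight, K. (1991). On the empirical measure of the Fourier coefficients with infinite variance data. *Statist. Probab. Lett.* **12** 109–117.

[8] Kokoszka, P.S. and Taqqu, M.S. (1996). Parameter estimation for infinite variance fractional ARIMA. *Ann. Statist.* **24** 1880–1913.

[9] LePage, R., Woodroofe, M. and Zinn, J. (1981). Convergence to a stable distribution via order statistics. *Ann. Probab.* **9** 624–632.

[10] Mikosch, T., Gadrich, T., Klüppelberg, C. and Adler, R.J. (1995). Parameter estimation for ARMA models with infinite variance innovations. *Ann. Statist.* **23** 305–326.

[11] Monti, A.C. (1997). Empirical likelihood confidence regions in time series models. *Biometrika* **84** 395–405.

[12] Nordman, D.J. and Lahiri, S.N. (2006). A frequency domain empirical likelihood for short- and long-range dependence. *Ann. Statist.* **34** 3019–3050.

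[13] Ogata, H. and Taniguchi, M. (2010). An empirical likelihood approach for non-Gaussian vector stationary processes and its application to minimum contrast estimation. *Aust. N. Z. J. Stat.* **52** 451–468.

[14] Owen, A.B. (1988). Empirical likelihood ratio confidence intervals for a single functional. *Biometrika* **75** 237–249.

[15] Pitman, J. and Yor, M. (1997). The two-parameter Poisson–Dirichlet distribution derived from a stable subordinator. *Ann. Probab.* **25** 855–900.

[16] Riesz, M. (1928). Sur les fonctions conjuguées. *Math. Z.* **27** 218–244.

[17] Rosiński, J. and Woyczyński, W.A. (1987). Multilinear forms in Pareto-like random variables and product random measures. *Colloq. Math.* **51** 303–313.
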